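\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{High-velocity tails of granular gases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the behaviour at infinity of self-similar and stationary solutions to the Boltzmann equation for inelastic hard spheres, in every dimension $d\geq2$ and for every coefficient of restitution smaller than one. For the freely cooling gas and the gas heated by white noise, the tails $e^{-a|v|}$ and $e^{-a|v|^{3/2}}$ were predicted in the 1990s, but the available theorems identify only the power of $|v|$ in the exponent. We prove exact pointwise asymptotics, with the predicted rates $a$ and with explicit polynomial factors. For uniform shear flow even the power was not known. We show that the tail is exponential and isotropic to leading order, and we compute the next term, which is anisotropic and of order $\sqrt{|v|\log|v|}$. The proofs transfer to the collision operator a method of Baraniewicz and Kaleta for convolutions of exponential densities.

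\medskip
\noindent
\emph{Key-words}: inelastic Boltzmann equation, homogeneous cooling state, heat bath, shear flow, exponential decay, asymptotics, comparison principle.

\medskip
\noindent
2020 {\it MS Classification}: 35Q20, 76T25, 82C40, 35B40.
\end{abstract}

\maketitle

\section{Introduction}

\subsection*{Formulation of the problem and presentation of results}
Fix $d\geq2$ and a \emph{coefficient of restitution} $\alpha\in[0,1)$, and put $\beta=(1+\alpha)/2$. Two inelastic hard spheres with velocities $u,w\in\R^d$, colliding in the direction $n\in\Sp^{d-1}$, leave with the velocities
$$
u'=u-\beta\big((u-w)\cdot n\big)n,\qquad w'=w+\beta\big((u-w)\cdot n\big)n .
$$
The collision operator is $Q(f,g)=Q^+(f,g)-f\nu_g$, where $\nu_g(v)=\int|v-w|g(w)\,dw$ and the \emph{gain term} $Q^+$ is defined by
\begin{equation}\label{eq:weak}
\int Q^+(f,g)\varphi\,dv=c_d\iiint|(u-w)\cdot n|\,f(u)g(w)\varphi(u')\,dn\,du\,dw,\qquad c_d=\frac{d-1}{2|\Sp^{d-2}|}.
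\end{equation}
The constant is chosen so that $c_d\int|z\cdot n|\,dn=|z|$. We consider three classical equations, each with a parameter $\kappa>0$:
\begin{align}
\kappa\dv(vF)&=Q(F,F), \tag{C}\label{C}\\
-\kappa\Delta F&=Q(F,F), \tag{H}\label{H}\\
\kappa\,v_1\partial_{v_2}F&=Q(F,F). \tag{S}\label{S}
\end{align}
They describe the self-similar profile of a freely cooling gas, the steady state of a gas heated by white noise, and the steady uniform shear flow. By a \emph{solution} we mean a probability density of Schwartz class with mean zero. Radial symmetry is not assumed.

If the gain term is simply dropped at large velocities, one is led to
\begin{equation}\label{eq:prediction}
\log F(v)\sim-\frac{|v|}{\kappa}\quad\text{for \eqref{C}},\qquad \log F(v)\sim-\frac{2|v|^{3/2}}{3\sqrt\kappa}\quad\text{for \eqref{H}}.
\end{equation}
These are the predictions of Esipov and P\"oschel \cite{EP} and of van Noije and Ernst \cite{NE}. The rigorous results are weaker. Bobylev, Gamba and Panferov \cite{BGP} proved for $d=3$ that
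\begin{equation}\label{eq:BGP}
\int F(v)e^{b|v|^p}dv\quad\text{is finite for small $b>0$ and infinite for large $b$,}
\end{equation}
where $p=1$ for \eqref{C} and $p=3/2$ for \eqref{H}. For \eqref{S} they obtained only the first half of \eqref{eq:BGP}, with $p=1$, which left the order of the tail undecided. Gamba, Panferov and Villani \cite{GPV04} constructed solutions of \eqref{H} and bounded them from below by $ce^{-b|v|^{3/2}}$. Mischler and Mouhot \cite{MM06} constructed solutions of \eqref{C} and placed them between two exponentials with different rates. As far as we know, \eqref{eq:prediction} has remained unproved, even in the integrated sense of \eqref{eq:BGP}.

The purpose of this paper is to find the true tails for all three equations. The work splits into three parts, which we now describe.

\medskip
\noindent
(1) \textsl{Reduction to explicit barriers:} In Section \ref{sec:general} we freeze the second argument of $Q$ and prove a comparison principle at infinity for the resulting linear operator (Theorem \ref{th:comp}). Bounds for $F$ then follow once we can evaluate $Q^+(f,F)$ precisely enough for explicit functions $f$.

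\medskip
\noindent
(2) \textsl{The gain term for exponential densities:} Here we use the idea of Baraniewicz and Kaleta \cite{BK}. To estimate convolutions of densities $e^{-m|x|}g(|x|)$, they divide by the density and compute the defect $|x-y|+|y|-|x|$ exactly \cite[Lemma 3.2]{BK}. The exponential factor confines the integration to a parabolic region. Rescaling the transversal variable then leaves a universal integral times a power of $|x|$, whatever the lower order term $g$ is \cite[Theorems 3.1 and 3.3]{BK}.

The gain term has an exact defect identity as well, see \eqref{eq:defect}. In Theorem \ref{th:gain} we deduce that for $f(v)\approx e^{-a|v|^p/p}$ only grazing collisions, with a velocity change of order $|v|^{1-p/2}$, contribute to $Q^+(f,F)$, and that their contribution is a Gaussian integral. For a polynomial lower order term this gives
$$
\frac{Q^+(f,F)(v)}{f(v)}\sim\frac{\Lambda}{a}\,|v|^{1-p},\qquad\text{where}\quad \Lambda:=\frac{d-1}{\beta(2-\beta)}=\frac{4(d-1)}{(1+\alpha)(3-\alpha)} .
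$$
This is too small to affect \eqref{eq:prediction}, but it is exactly of the size that changes the power of $|v|$ in front of the exponential.

\medskip
\noindent
(3) \textsl{Final asymptotics:} Section \ref{sec:appl} contains the main results. They hold as $r\to\infty$, uniformly in $\omega\in\Sp^{d-1}$.
\begin{itemize}
\item For every solution of \eqref{C} or \eqref{H} there is a continuous function $A>0$ on $\Sp^{d-1}$ such that, respectively,
$$
F(r\omega)\sim A(\omega)\,r^{\Lambda-d}\,e^{-r/\kappa},\qquad
F(r\omega)\sim A(\omega)\,r^{\frac{\Lambda-d}{2}+\frac14}\exp\Big(-\frac{2r^{3/2}}{3\sqrt\kappa}\Big),
$$
see Theorem \ref{th:main}. In particular, \eqref{eq:prediction} is true.
\item Let $\vartheta(\omega)$ be the spherical distance from $\omega$ to the pair of points $\pm(e_1+e_2)/\sqrt2$. Every solution of \eqref{S} satisfies
$$
\log F(r\omega)=-\frac{2r}{\kappa}-2\sqrt{\frac{3-\alpha}{(1+\alpha)\kappa}}\,\big(\sqrt2+\vartheta(\omega)+o(1)\big)\sqrt{r\log r},
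$$
see Theorem \ref{th:shear}. The leading term depends neither on the direction nor on $\alpha$.
\end{itemize}

\subsection*{Overpopulated tails -- background, sources of the tools, remaining questions}
Tails heavier than the Maxwellian are a basic feature of dissipative gases. They are the subject of the conjecture of Ernst and Brito \cite{EB}, and they have been measured in heated and in freely cooling systems \cite{RM,YSS}. The mathematical theory is surveyed by Villani \cite{V}. Power-law corrections to \eqref{eq:prediction} were derived by formal expansions by Ernst, Trizac and Barrat \cite{ETB1,ETB2}, so in Theorem \ref{th:main} we claim the proof and not the discovery of such corrections. We know of no earlier prediction of Theorem \ref{th:shear}.

Our proofs do not depend on the results quoted above, but the tools of Section \ref{sec:general} have known models. Inelastic versions of Carleman's representation appear in \cite{MM06,AL}. Comparison with a frozen second argument was used for the elastic equation by Gamba, Panferov and Villani \cite{GPV09}, and contact-point arguments at large velocities by Imbert, Mouhot and Silvestre \cite{IMS}. Spreading of positivity goes back to Carleman, see \cite{PW}. The continuity argument for a truncated exponential moment is in the spirit of Alonso, Ca\~nizo, Gamba and Mouhot \cite{ACGM}.

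We do not address existence. Smooth, rapidly decreasing solutions of \eqref{C} and \eqref{H} are provided by \cite{MM06,GPV04}, in particular for $d=3$ and $\alpha\in(0,1)$. For \eqref{S} our theorem, like that of \cite{BGP}, describes any solution that exists. We also do not compute $A$, which is of course constant when $F$ is radial.

\section{General estimates}\label{sec:general}

If $F$ is a solution, then $\lambda^dF(\lambda\,\cdot)$ solves the same equation with $\kappa$ replaced by $\kappa/\lambda$ in the cases \eqref{C} and \eqref{S}, and by $\kappa/\lambda^3$ in the case \eqref{H}. It is therefore enough to work under the following assumption, which is in force from now on.

\medskip
\begin{itemize}
\item[\bfseries(A)] $F\geq0$ is a Schwartz function, $\int F=1$, $\int vF\,dv=0$ and $\cD F=Q(F,F)$, where
\begin{itemize}
\item[] $\cD f=\dv(vf)$ and $p=1$ in the case \eqref{C};
\item[] $\cD f=-\Delta f$ and $p=3/2$ in the case \eqref{H};
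\item[] $\cD f=2v_1\partial_{v_2}f$ and $p=1$ in the case \eqref{S}.
\end{itemize}
\end{itemize}
\medskip

\noindent
We write $r=|v|$, $\omega=v/r$ and $\br v=(1+r^2)^{1/2}$, and $\nabla_S$, $\Delta_S$ stand for the gradient and the Laplacian in $\omega$. Constants $c,C>0$ may depend on $F$ and may change from line to line. All $O$- and $o$-symbols refer to $r\to\infty$ and are uniform in $\omega$. We set
$$
\theta=\frac{1-\beta}{\beta}\in(0,1],\qquad q=\frac1{\sqrt{1+2\theta}}=\sqrt{\frac{\beta}{2-\beta}}\in(0,1),
$$
and
$$
\cL f=\cD f-Q(f,F)=\cD f+\nu_Ff-Q^+(f,F).
$$
Thus $\cL F=0$. In all three cases,
\begin{equation}\label{eq:touch}
\cD f(v)\leq0\quad\text{if $f\geq0$ is of class $C^2$ near $v$ and $f(v)=0$.}
\end{equation}

\subsection{The collision operator and positivity}
Let $\cR g(n,t)$ be the integral of $g$ over the hyperplane $\{w:w\cdot n=t\}$.

\begin{lemma}\label{lem:carleman}
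Let $f$ be bounded and let $g$ be a Schwartz function.
\begin{itemize}
\item[(a)] With $u=v+sn$ and $t=v\cdot n-\theta s$ we have
\begin{equation}\label{eq:carleman}
Q^+(f,g)(v)=\frac{2c_d}{\beta^2}\int_{\Sp^{d-1}}\int_0^\infty s\,f(u)\,\cR g(n,t)\,ds\,dn
\end{equation}
and
\begin{equation}\label{eq:defect}
|u|^2-r^2=2st+\frac{s^2}{q^2}=\xi^2-q^2t^2,\qquad\text{where}\quad\xi=\frac sq+qt .
\end{equation}
\item[(b)] $\nu_g(v)=r\int g-\omega\cdot\int wg(w)\,dw+O(1/r)$. Moreover, $r\leq\nu_F(v)\leq r+O(1/r)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Fix $n$ in \eqref{eq:weak} and integrate over the part of $w$ orthogonal to $n$. This produces $\cR g(n,t)$ with $t=w\cdot n$. Now pass from $(u,t)$ to $s=\beta(u\cdot n-t)$ and $v=u-sn$. Then $u'=v$, $t=v\cdot n-\theta s$, $du\,dt=\beta^{-1}dv\,ds$ and $|(u-w)\cdot n|=|s|/\beta$. The symmetry $(n,s)\mapsto(-n,-s)$ restricts the integral to $s>0$ and gives \eqref{eq:carleman}. Finally, $|u|^2-r^2=2s\,v\cdot n+s^2=2st+(1+2\theta)s^2$.

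(b) The quantity $|v-w|-(r-\omega\cdot w)$ is nonnegative. For $|w|\leq r/2$ it equals
$$
\frac{|w|^2-(\omega\cdot w)^2}{|v-w|+r-\omega\cdot w}\leq\frac{|w|^2}{r},
$$
and for $|w|>r/2$ it is at most $2|w|\leq4|w|^2/r$. It remains to integrate in $w$.
\end{proof}

If $f$ is also continuous, then so is the right hand side of \eqref{eq:carleman}. We use this formula as the pointwise definition of $Q^+$. The letters $u,t,\xi$ keep their meaning whenever \eqref{eq:carleman} is applied.

\begin{lemma}\label{lem:positive}
We have $F>0$ on $\R^d$.
\end{lemma}

\begin{proof}
Let $F>0$ on an open ball with centre $v_0$ and radius $\rho$, and let $0<|v-v_0|<\rho\sqrt{1+\beta^2}$. Since $d\geq2$, we can write $v-v_0=y-\beta\tau n$ with $|n|=1$, $y\perp n$ and $|y|=\tau\in(0,\rho)$. For $s=\beta\tau$ we get $u=v_0+y$ and $t=(v_0-\tau n)\cdot n$. Hence the continuous integrand in \eqref{eq:carleman} is positive at $(n,s)$, and $Q^+(F,F)(v)>0$. If $F(v)=0$, then $Q^+(F,F)(v)=\cD F(v)\leq0$ by \eqref{eq:touch}, a contradiction. So $\rho$ can be multiplied by $\sqrt{1+\beta^2}$, and we iterate.
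\end{proof}

\subsection{The comparison principle}
We call a function \emph{admissible} if it is continuous on $\R^d$, of class $C^2$ outside some ball, and $O(r^{-N})$ for every $N$.

\begin{theorem}\label{th:comp}
Let $f,h$ be admissible and let $f>0$ on $\R^d$. Suppose that $\cL f\geq0$ and $\cL h\leq C\cL f$ outside some ball. Then there is $M<\infty$ such that $h\leq Mf$ on $\R^d$.
\end{theorem}

\noindent
In particular, $\cL f\geq0$ at infinity implies $F\leq Mf$. By Lemma \ref{lem:positive}, $\cL h\leq0$ at infinity implies $h\leq MF$. For the proof we need one slowly decaying supersolution.

\begin{lemma}\label{lem:poly}
There are $k,R_0>1$ such that $\Psi(v)=(1\vee r)^{-k}$ satisfies $\cL\Psi>0$ for $r\geq R_0$.
\end{lemma}

\begin{proof}
The function $G(t)=\sup_n\cR F(n,t)$ decays faster than any power. Taking $t$ as the variable in \eqref{eq:carleman}, so that $s=(r\,\omega\cdot n-t)/\theta$, we obtain
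$$
\frac{Q^+(\Psi,F)(v)}{r\Psi(v)}\leq C\int_{\Sp^{d-1}}\int_\R\Big(\omega\cdot n-\frac tr\Big)_+\frac{\Psi(u)}{\Psi(v)}\,G(t)\,dt\,dn ,
$$
where $C$ does not depend on $k$ and the right hand side does not depend on $\omega$. By \eqref{eq:defect} we have $r\leq|u|+|t|$, so for $r\geq1$ the integrand is at most $(1+|t|)^{k+1}G(t)$. Also,
$$
|u|^2/r^2\to1+(\omega\cdot n)^2/(q\theta)^2\geq1+(\omega\cdot n)^2 .
$$
By dominated convergence, the upper limit of the right hand side is at most
$$
C\|G\|_1\int_{\Sp^{d-1}}\big(1+(\omega\cdot n)^2\big)^{-k/2}dn,
$$
which is less than $1/2$ for large $k$. For such $k$ the claim follows from $\nu_F\geq r$ and $\cD\Psi=O(\Psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:comp}]
Take $R\geq R_0$ such that the smoothness and both inequalities hold for $r>R$. Take $M\geq C$ such that $h\leq Mf$ for $r\leq R$. The function $z=h-Mf$ satisfies $\cL z\leq0$ for $r>R$. Suppose that $z$ is positive somewhere. Since $z/\Psi\to0$ at infinity, $z/\Psi$ attains a maximum $\mu>0$ at a point $v$ with $|v|>R$. The function $\mu\Psi-z$ is nonnegative and vanishes at $v$, so $\cL(\mu\Psi-z)(v)\leq0$ by \eqref{eq:touch} and \eqref{eq:carleman}. This contradicts $\cL\Psi(v)>0\geq\cL z(v)$.
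\end{proof}

\subsection{A first exponential bound}
For $d=3$ the next lemma follows from \cite{BGP}. We give a short proof for all $d$.

\begin{lemma}\label{lem:first}
There is $b>0$ such that $F(v)\leq Ce^{-b|v|^p}$.
\end{lemma}

\begin{proof}
For $b\in[0,1]$ and $\eps>0$ let
$$
\psi(v)=\frac{b\br v^p}{1+\eps\br v^p},\qquad \varphi=r^2e^{\psi},\qquad H=Fe^\psi,\qquad m=\int\br v^3H\,dv\in[1,\infty).
$$
The constants below are independent of $b$ and $\eps$. As a function of $r^2$, $\psi$ is nonnegative, nondecreasing and concave, hence subadditive. Moreover, $|\nabla\psi|\leq2b\br v^{p-1}$ and $\Delta\psi\leq2db$. Integrating by parts, we get in each of the three cases
\begin{equation}\label{eq:first1}
\int\varphi\,\cD F\geq-C\int\br v^2H-Cbm .
\end{equation}
Let $\Theta=2\beta(1-\beta)((u-w)\cdot n)^2$. Then $|u'|^2+|w'|^2=|u|^2+|w|^2-\Theta$, and so neither $\psi(u')$ nor $\psi(w')$ exceeds $\psi(u)+\psi(w)$. Therefore $\varphi(u')+\varphi(w')-\varphi(u)-\varphi(w)$ is at most
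$$
-\Theta e^{\psi(u)+\psi(w)}+\varphi(u)\big(e^{\psi(w)}-1\big)+\varphi(w)\big(e^{\psi(u)}-1\big).
$$
Symmetrizing \eqref{eq:weak} in $u$ and $w$, we arrive at
$$
\int\varphi\,Q(F,F)\leq-c\iint|u-w|^3H(u)H(w)+\iint|u-w|\,|u|^2H(u)\,(H-F)(w).
$$
In the first integral we use $H(w)\geq F(w)$ and Jensen's inequality. In the second we use $|u-w|\leq\br u\br w$ and $H-F\leq\psi H\leq b\br w^pH$. This gives $\int\varphi\,Q(F,F)\leq-c\int r^3H+bm^2$, and with \eqref{eq:first1},
$$
m\leq C\int\br v^2H+Cbm^2 .
$$
Since $C\br v^2\leq\frac12\br v^3+C'$ and $\int H\leq1+bm$, we conclude that $m\leq C_0(1+bm^2)$ for some $C_0\geq1$.

For fixed $\eps$ the quantity $m$ is continuous in $b$. It is at most $C_0$ at $b=0$, and it cannot equal $2C_0$ for $b\leq b_0:=1/(8C_0^2)$. Hence $m<2C_0$ at $b=b_0$. Letting $\eps\to0$, we get $\int Fe^{b_0r^p}<\infty$. Finally, $F$ is bounded and Lipschitz, so $F\geq F(v)/2$ on a ball about $v$ of radius $cF(v)\leq1$. Thus $F(v)^{d+1}\leq C\int_{|w-v|\leq1}F(w)\,dw$, and the lemma follows.
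\end{proof}

\section{The gain term for exponential densities with lower order terms}\label{sec:gain}

Put $\ell=r^{1-p/2}$, so that $r^{1/4}\leq\ell\leq r^{1/2}$ for $r\geq1$, and let $\delta=1/40$. In this section the pair $f,g$ is as follows.

\medskip
\begin{itemize}
\item[\bfseries(B)] There are $a>0$ and $b>q^pa$ such that
\begin{itemize}
\item[a)] $f(v)=\exp(-ar^p/p-W(v))$, where $W$ is continuous on $\R^d$, of class $C^1$ for $r\geq2$, and $|\nabla W(v)|\leq C\sqrt{\log r}/\ell$ there;
\item[b)] $g$ is a Schwartz function and $0\leq g(w)\leq C\exp(-b|w|^p/p)$.
\end{itemize}
\end{itemize}
\medskip

\noindent
Because $q<1$, the function $g$ may decay more slowly than $f$. This will allow us to improve the rate in Lemma \ref{lem:first}.

\subsection{Reduction to a Gaussian integral}
The restricted domain of integration is
$$
D(v)=\big\{(n,s):\ |t|\leq r^\delta,\ 0<s\leq\ell r^\delta\big\}.
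$$
Let $S_\omega$ be the unit sphere of $\omega^\perp$ with its surface measure $d\eta$ (the counting measure if $d=2$). For large $r$ we parametrize $D(v)$ by $(\eta,t,s)\in S_\omega\times[-r^\delta,r^\delta]\times(0,\ell r^\delta]$, putting
$$
n=\frac xr\,\omega+\sqrt{1-\frac{x^2}{r^2}}\;\eta,\qquad x=t+\theta s .
$$
Since $|x|\leq2\ell r^\delta$, and $\big||u|^2-r^2\big|\leq5\ell^2r^{2\delta}$ by \eqref{eq:defect}, on $D(v)$ we have
\begin{equation}\label{eq:onD}
|n-\eta|\leq Cr^{\delta-1/2},\qquad\big||u|-r\big|\leq Cr^{2\delta},\qquad\Big|\frac u{|u|}-\omega\Big|\leq Cr^{\delta-1/2}.
\end{equation}

\begin{theorem}\label{th:gain}
Let \textup{(B)} hold. For every $N$ and every bounded Borel function $h$,
\begin{align*}
\frac{Q^+(hf,g)(v)}{f(v)}=\frac{2c_d}{\beta^2r}\int_{S_\omega}\int_{-r^\delta}^{r^\delta}\int_0^{\ell r^\delta}&\big(1+O(r^{-1/5})\big)\,h(u)\,e^{W(v)-W(u)}\times\\
&\times s\exp\Big(-\frac{as^2}{2q^2\ell^2}\Big)\cR g(n,t)\,ds\,dt\,d\eta+O\big(\|h\|_\infty r^{-N}\big),
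\end{align*}
where the implied constants do not depend on $h$.
\end{theorem}

The following lemma is responsible for the confinement to $D(v)$.

\begin{lemma}\label{lem:confine}
Let \textup{(B)} hold and let $m(s)=(s^2/\ell^2)\wedge s$. For large $r$ and all $n\in\Sp^{d-1}$, $s>0$,
$$
\frac{f(u)}{f(v)}\,\cR g(n,t)\leq r^{C}e^{-c(|t|+m(s))}.
$$
\end{lemma}

\begin{proof}
Fix $b'\in(q^pa,b)$. By (B.b), $\cR g(n,t)\leq C\exp(-b'|t|^p/p)$. The function $x\mapsto x^{p/2}$ is concave and subadditive, so \eqref{eq:defect} yields
$$
|u|^p+q^p|t|^p\geq(r^2+\xi^2)^{p/2}\geq r^p+\frac p2\,\xi^2(r^2+\xi^2)^{p/2-1}\geq r^p+\frac p4\Big(\frac{\xi^2}{\ell^2}\wedge|\xi|^p\Big).
$$
We also have $m(s)\leq2|t|+4m(|\xi|)$. Indeed, either $s\leq2|t|$ or $\xi\geq s-|t|\geq s/2$. Using $x^p\geq x-1$ for $x\geq0$, we find $c_1>0$ such that
\begin{equation}\label{eq:confine}
e^{a(r^p-|u|^p)/p}\,\cR g(n,t)\leq Ce^{-2c_1(|t|+m(s))}.
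\end{equation}
It remains to check that $|W(u)-W(v)|\leq c_1m(s)+C\log r$ for large $r$. If $s\leq r/2$, then $|W(u)-W(v)|\leq Cs\sqrt{\log r}/\ell$. This is at most $c_1s^2/\ell^2+C\log r$, and for large $r$ it is also at most $c_1s$. If $s>r/2$, then $m(s)\geq s/2$ and $|u|,r\leq3s$. By (B.a) we have $W(z)=o(|z|)$, so $|W(u)-W(v)|\leq c_1s/2$ for large $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:gain}]
Outside $D(v)$ we have $|t|+m(s)\geq r^\delta$. By Lemma \ref{lem:confine}, this part of \eqref{eq:carleman}, divided by $f(v)$, is bounded in absolute value by
$$
\|h\|_\infty r^Ce^{-cr^\delta/2}\int_0^\infty se^{-cm(s)/2}ds=O\big(\|h\|_\infty r^{-N}\big).
$$
On $D(v)$ we have
$$
dn\,ds=r^{-1}(1-x^2/r^2)^{(d-3)/2}\,d\eta\,dt\,ds=r^{-1}\big(1+O(r^{2\delta-1})\big)\,d\eta\,dt\,ds.
$$
Furthermore, by Taylor's formula and \eqref{eq:defect},
$$
\frac{|u|^p-r^p}{p}=\frac{|u|^2-r^2}{2\ell^2}+O(r^{4\delta-p})=\frac{s^2}{2q^2\ell^2}+O(r^{-1/5}),
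$$
because $s|t|/\ell^2\leq r^{2\delta}/\ell\leq r^{-1/5}$. We insert both formulas into \eqref{eq:carleman}.
\end{proof}

\subsection{Polynomial terms}
For $a>0$ and $\sigma\in\R$ let $\Phi_{a,\sigma}(v)=(1\vee r)^\sigma e^{-ar^p/p}$.

\begin{corollary}\label{cor:poly}
Let $g$ satisfy \textup{(B.b)} with $b>q^pa$. Then
\begin{equation}\label{eq:gainpoly}
Q^+(\Phi_{a,\sigma},g)(v)=\Big(\frac\Lambda a\int g+O(r^{-1/5})\Big)r^{1-p}\,\Phi_{a,\sigma}(v),
\end{equation}
and for bounded $h$ and large $r$,
\begin{equation}\label{eq:gainh}
|Q^+(h\Phi_{a,\sigma},g)(v)|\leq C\Big(\sup_{(n,s)\in D(v)}|h(u)|+\frac{\|h\|_\infty}{r}\Big)r^{1-p}\,\Phi_{a,\sigma}(v).
\end{equation}
\end{corollary}

\begin{proof}
We apply Theorem \ref{th:gain} with $W=-\sigma\log(1\vee r)$. By \eqref{eq:onD}, $e^{W(v)-W(u)}=1+O(r^{2\delta-1})$ on $D(v)$. Since $g$ is a Schwartz function, $\cR g$ is Lipschitz in $n$ uniformly in $t$, so $\cR g(n,t)=\cR g(\eta,t)+O(r^{\delta-1/2})$. For fixed $\eta$ and $s$, the integral of $\cR g(n,t)$ over $|t|\leq r^\delta$ is therefore $\int g+O(r^{2\delta-1/2})$. The integral in $s$ equals $q^2\ell^2/a+O(r^{-N})$. Both assertions follow, because
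$$
\frac{2c_d|\Sp^{d-2}|}{\beta^2r}\,q^2\ell^2=\frac{d-1}{\beta(2-\beta)}\,r^{1-p}=\Lambda r^{1-p}. \qedhere
$$
\end{proof}

\subsection{Direction-dependent terms}
A lower order term that varies with the direction shifts the centre of the Gaussian in Theorem \ref{th:gain}. Let $L(r)=\sqrt{r\log r}$.

\begin{corollary}\label{cor:tilt}
Let $p=1$ and let $g>0$ satisfy \textup{(B.b)} with $b>q$. Let $f=e^{-r-W}$, where $W$ is continuous and $W=L(r)V$ for $r\geq2$, with $V$ of class $C^2$ and
\begin{equation}\label{eq:V}
|V|\leq C,\qquad|\nabla V|\leq Cr^{-1},\qquad|\nabla^2V|\leq Cr^{-5/3}.
\end{equation}
Then
$$
Q^+(f,g)(v)=f(v)\,r^{\frac12q^2|\nabla_SV(v)|^2+o(1)}.
$$
\end{corollary}

\begin{proof}
We have $|\nabla W|\leq CL/r$, so (B) holds with $a=1$. We also have $|\nabla^2W|\leq CLr^{-5/3}$. On $D(v)$, where $s\leq r^{1/2+\delta}$, Taylor's formula and \eqref{eq:onD} give
$$
W(u)-W(v)=s\,n\cdot\nabla W(v)+o(1)=\frac{sL}{r}\,\eta\cdot\nabla_SV(v)+o(1).
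$$
For fixed $\eta$ and $s$, the integral of $\cR g(n,t)$ over $|t|\leq r^\delta$ lies between two positive constants, since $g$ is positive, continuous and rapidly decreasing. Write $-q\sqrt{\log r}\,\nabla_SV(v)=z\eta_0$ with $\eta_0\in S_\omega$ and $0\leq z\leq C\sqrt{\log r}$. After the substitution $s=q\sqrt r\,y$, the main term in Theorem \ref{th:gain} with $h=1$ is comparable to
$$
J=\int_{S_\omega}\int_0^{r^\delta/q}y\,e^{-y^2/2+yz\,\eta\cdot\eta_0}\,dy\,d\eta .
$$
Clearly $J\leq C(1+z)e^{z^2/2}$. Keeping only $y\in[z+1,z+2]$ and $\eta\cdot\eta_0\geq1-(1+z)^{-2}$, we get $J\geq c(1+z)^{2-d}e^{z^2/2}$. Hence $J=e^{z^2/2}r^{o(1)}$, which is the assertion.
\end{proof}

\section{Applications}\label{sec:appl}

\subsection{The exponential rate}
We first push the rate in Lemma \ref{lem:first} up to its critical value. This step is common to the three equations.

\begin{lemma}\label{lem:rate}
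For every $a\in(0,1)$ and every multi-index $\gamma$ we have $|\partial^\gamma F|\leq C\Phi_{a,0}$.
\end{lemma}

\begin{proof}
Let $a_*$ be the supremum of all $a$ such that $F/\Phi_{a,0}$ is bounded. By Lemma \ref{lem:first}, $a_*>0$. Suppose that $a_*<1$, and choose $a\in(a_*,1)$ with $q^pa<a_*$. Then \eqref{eq:gainpoly} applies with $g=F$ and shows that $Q^+(\Phi_{a,0},F)=O(\Phi_{a,0})$. For $r>1$ the ratio $\cD\Phi_{a,0}/\Phi_{a,0}$ equals
$$
d-ar,\qquad -a^2r+a(d-\tfrac12)r^{-1/2},\qquad -2a\omega_1\omega_2\,r
$$
in the cases \eqref{C}, \eqref{H} and \eqref{S}, respectively. Each of these is at least $-ar$. Hence $\cL\Phi_{a,0}\geq((1-a)r-C)\Phi_{a,0}>0$ for large $r$, and Theorem \ref{th:comp} gives $F\leq C\Phi_{a,0}$. This contradicts $a>a_*$, so the claim holds for $\gamma=0$.

For general $\gamma$ we use, on unit balls $B$ and with $N$ large, the interpolation inequality
$$
\|\partial^\gamma F\|_{L^\infty(B)}\leq C\|F\|_{L^\infty(B)}^{1-|\gamma|/N}\|F\|_{C^N(B)}^{|\gamma|/N}. \qedhere
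$$
\end{proof}

From now on, the results of Section \ref{sec:gain} are available with $a=1$ and $g=F$.

\subsection{Free cooling and the heat bath}

\begin{theorem}\label{th:main}
Let $d\geq2$, $\alpha\in[0,1)$ and $\kappa>0$, and let $F$ be a solution of \eqref{C} or \eqref{H}. There is a continuous function $A:\Sp^{d-1}\to(0,\infty)$ such that, uniformly in $\omega$ as $r\to\infty$,
\begin{itemize}
\item[(1)] in the case \eqref{C},
$$
F(r\omega)=\big(A(\omega)+O(r^{-1/5})\big)\,r^{\Lambda-d}\,e^{-r/\kappa};
$$
\item[(2)] in the case \eqref{H},
$$
F(r\omega)=\big(A(\omega)+O(r^{-1/5})\big)\,r^{\frac{\Lambda-d}2+\frac14}\exp\Big(-\frac{2r^{3/2}}{3\sqrt\kappa}\Big).
$$
\end{itemize}
\end{theorem}

By scaling, we may assume (A). Let $\chi=\Lambda-d$ in the case \eqref{C} and $\chi=(\Lambda-d)/2+1/4$ in the case \eqref{H}. We abbreviate $\Phi_\sigma=\Phi_{1,\sigma}$ and set
$$
\Phi=\Phi_\chi,\qquad h=F/\Phi.
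$$
Direct differentiation shows that $\cD\Phi_\sigma/\Phi_\sigma$ equals $-r+d+\sigma$ in the case \eqref{C}, and $-r+(2\sigma+d-\frac12)r^{-1/2}+O(r^{-2})$ in the case \eqref{H}. Combining this with Lemma \ref{lem:carleman}(b) and \eqref{eq:gainpoly}, we obtain in both cases
\begin{equation}\label{eq:LPhi}
\cL\Phi_\sigma=\big((2p-1)(\sigma-\chi)+O(r^{-1/5})\big)\,r^{1-p}\,\Phi_\sigma .
\end{equation}
Three lemmas prepare the proof. They control $h$, its angular derivatives and its radial derivative.

\begin{lemma}\label{lem:twosided}
We have $c\leq h\leq C$ on $\R^d$.
\end{lemma}

\begin{proof}
The admissible functions $f_\pm=\Phi\pm\frac12\Phi_{\chi-1/10}$ lie between $\frac12\Phi$ and $\frac32\Phi$. By \eqref{eq:LPhi},
$$
\cL f_\pm=\Big(\mp\frac{2p-1}{20}\,r^{-1/10}+O(r^{-1/5})\Big)r^{1-p}\,\Phi .
$$
Thus $\cL f_->0>\cL f_+$ for large $r$. Theorem \ref{th:comp} gives $F\leq Cf_-$ and $f_+\leq CF$.
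\end{proof}

\begin{lemma}\label{lem:angular}
For $r\geq1$ we have $|\nabla_Sh|+|\Delta_Sh|\leq Cr^{1/10}$.
\end{lemma}

\begin{proof}
Let $\Omega=\Omega_{ij}=v_i\partial_{v_j}-v_j\partial_{v_i}$. In the cases \eqref{C} and \eqref{H} both $\cD$ and $Q$ commute with rotations. Differentiating the equation along a one-parameter group of rotations, we get
\begin{equation}\label{eq:Omega}
\cL\,\Omega F=Q(F,\Omega F),\qquad\cL\,\Omega^2F=2Q(\Omega F,\Omega F)+Q(F,\Omega^2F).
\end{equation}
Let $g$ be $\Omega F$ or $\Omega^2F$. Integration by parts shows that $\int g=0$ and $\int wg(w)\,dw=0$, so $\nu_g=O(1/r)$ by Lemma \ref{lem:carleman}(b). By Lemma \ref{lem:rate}, $|g|$ is dominated by the Schwartz function $C\exp(-b\br w^p/p)$ with some $b\in(q^p,1)$. Put $\sigma=\chi+1/10$. It follows from \eqref{eq:gainpoly} and \eqref{eq:LPhi} that, whenever $|f|\leq C\Phi_\sigma$,
$$
|Q(f,g)|\leq Cr^{1-p}\Phi_\sigma\leq C\cL\Phi_\sigma\quad\text{for large }r .
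$$
By Lemma \ref{lem:twosided} we may take $f=F$. The first identity in \eqref{eq:Omega} and Theorem \ref{th:comp}, applied to $\pm\Omega F$, give $|\Omega F|\leq C\Phi_\sigma$. Now we may also take $f=\Omega F$, and the second identity gives $|\Omega^2F|\leq C\Phi_\sigma$. To finish, recall that $\Phi$ is radial, $|\nabla_Sh|^2=\sum_{i<j}(\Omega_{ij}h)^2$ and $\Delta_S=\sum_{i<j}\Omega_{ij}^2$.
\end{proof}

For $r>1$ define
$$
\cE(v)=\frac{Q^+\big((h-h(v))\Phi,F\big)(v)-h(v)\,\cL\Phi(v)}{\Phi(v)} .
$$

\begin{lemma}\label{lem:radial}
Let $\eps\in[0,1]$. If $\cE=O(r^{1-p-\eps})$, then $\partial_rh=O(r^{-1-\eps})$.
\end{lemma}

\begin{proof}
The equation $\cL(h\Phi)=0$ can be rewritten as $\cD(h\Phi)-h\cD\Phi=\Phi\cE$. In the case \eqref{C} this says that $r\partial_rh=\cE$, and we are done. In the case \eqref{H} it says that
$$
\partial_r\big(r^{d-1}\Phi^2\partial_rh\big)=-r^{d-1}\Phi^2\big(\cE+r^{-2}\Delta_Sh\big).
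$$
By Lemma \ref{lem:angular}, the right hand side is $O(r^{d-3/2-\eps}\Phi^2)$. Moreover,
$$
r^{d-1}\Phi^2\partial_rh=r^{d-1}(\Phi\,\partial_rF-F\partial_r\Phi)\to0 .
$$
We integrate along the ray from $r$ to $\infty$. Since $\int_r^\infty\rho^j\Phi(\rho\omega)^2d\rho=O(r^{j-1/2}\Phi^2)$ for every real $j$, the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
The function $h$ is bounded, so \eqref{eq:gainh} and \eqref{eq:LPhi} give
\begin{equation}\label{eq:E}
|\cE(v)|\leq Cr^{1-p}\Big(\sup_{(n,s)\in D(v)}|h(u)-h(v)|+r^{-1/5}\Big).
\end{equation}
In particular, $\cE=O(r^{1-p})$, and $\partial_rh=O(1/r)$ by Lemma \ref{lem:radial}. Together with Lemma \ref{lem:angular} and \eqref{eq:onD}, this shows that on $D(v)$
$$
|h(u)-h(v)|\leq C\big(r^{2\delta-1}+r^{1/10+\delta-1/2}\big)\leq Cr^{-1/5}.
$$
Returning to \eqref{eq:E}, we get $\cE=O(r^{1-p-1/5})$. A second application of Lemma \ref{lem:radial} yields $\partial_rh=O(r^{-6/5})$. Hence $h(r\omega)=A(\omega)+O(r^{-1/5})$ for some function $A$. It is continuous as a uniform limit of continuous functions, and it is positive by Lemma \ref{lem:twosided}.
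\end{proof}

\subsection{Uniform shear flow}
Let $\omega_0=(e_1+e_2)/\sqrt2$, and recall that $\vartheta(\omega)\in[0,\pi/2]$ is the spherical distance from $\omega$ to $\{\omega_0,-\omega_0\}$.

\begin{theorem}\label{th:shear}
Let $d\geq2$, $\alpha\in[0,1)$ and $\kappa>0$, and let $F$ be a solution of \eqref{S}. Then, uniformly in $\omega$ as $r\to\infty$,
$$
\log F(r\omega)=-\frac{2r}{\kappa}-2\sqrt{\frac{3-\alpha}{(1+\alpha)\kappa}}\,\big(\sqrt2+\vartheta(\omega)+o(1)\big)\sqrt{r\log r}.
$$
\end{theorem}

\begin{proof}
We have $q^{-2}=(3-\alpha)/(1+\alpha)$. By scaling, it is enough to show under (A) that
\begin{equation}\label{eq:goal}
\log F(r\omega)=-r-\big(V_*(\omega)+o(1)\big)L(r),\qquad V_*=\frac{2+\sqrt2\,\vartheta}{q}.
\end{equation}
In polar coordinates, $\cD=2\omega_1\omega_2\,r\partial_r+X\cdot\nabla_S$ with $X(\omega)=2\omega_1(e_2-\omega_2\omega)$. The field $X$ is tangent to the sphere and odd, and $|X(\pm\omega_0)|=1$. Let $f=e^{-r-W}$ be as in Corollary \ref{cor:tilt}, and assume in addition that $r\partial_rV=o(1)$. Then $r\partial_rW=(V/2+o(1))L$. By Lemma \ref{lem:carleman}(b) and Corollary \ref{cor:tilt},
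\begin{equation}\label{eq:Lshear}
\frac{\cL f}{f}=(1-2\omega_1\omega_2)\,r-\big(\omega_1\omega_2V+X\cdot\nabla_SV+o(1)\big)L-r^{\frac12q^2|\nabla_SV|^2+o(1)} .
\end{equation}
Since $1-2\omega_1\omega_2=(\omega_1-\omega_2)^2+\omega_3^2+\dots+\omega_d^2$, we have
\begin{equation}\label{eq:sin}
\sin^2\vartheta\leq1-2\omega_1\omega_2\leq2\sin^2\vartheta .
\end{equation}
Fix $\eps\in(0,1/10)$. We construct two barriers.

\smallskip
\noindent
\emph{The upper bound.} Let $\omega_\eps$ be the point at distance $\eps$ from $\omega_0$ on the great circle that leaves $\omega_0$ in the direction $X(\omega_0)$. Choose a smooth function $j$ on $[0,\pi/2]$ that vanishes near $0$, is constant near $\pi/2$, and satisfies
$$
0\leq j'\leq\sqrt2,\qquad j'(\eps)=1,\qquad j'=\sqrt2\ \text{ on }[2\eps,\pi/2-\eps].
$$
Put
$$
V(\omega)=\frac{1-\eps}{q}\Big(2(1-\eps)+j\big(\operatorname{dist}(\omega,\{\omega_\eps,-\omega_\eps\})\big)\Big).
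$$
This is a smooth even function on the sphere, so it satisfies \eqref{eq:V}. Moreover, $|V-V_*|\leq C\eps$ and $q|\nabla_SV|\leq\sqrt2(1-\eps)$.

At the points $\pm\omega_0$ we have $q\nabla_SV=-(1-\eps)X$. Since $j(\eps)\leq\sqrt2\,\eps$, at these points
$$
\tfrac12q^2|\nabla_SV|^2<\tfrac12,\qquad\omega_1\omega_2V+X\cdot\nabla_SV=\frac{1-\eps}{q}\Big(\frac{j(\eps)}2-\eps\Big)<0 .
$$
Both inequalities hold with a fixed margin on some neighbourhood $U$ of $\{\omega_0,-\omega_0\}$. For $\omega\in U$, \eqref{eq:Lshear} and \eqref{eq:sin} give $\cL f/f\geq cL-r^{1/2-c}$ for large $r$. For $\omega\notin U$ they give $\cL f/f\geq cr-CL-r^{(1-\eps)^2+o(1)}$. Hence $\cL f>0$ for large $r$, and $F\leq Cf$ by Theorem \ref{th:comp}. As $\eps$ is arbitrary, this proves the upper bound in \eqref{eq:goal}.

\smallskip
\noindent
\emph{The lower bound.} For $r\geq2$ let
$$
V=\frac{1+\eps}{q}\big(2(1+\eps)+\sqrt2\arccos y\big),\qquad y=\rho\,\omega\cdot\omega_0,\qquad\rho=1-r^{-2/3}.
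$$
We have $1-y^2=1-\rho^2+\rho^2\sin^2\vartheta\geq r^{-2/3}$, and
$$
|\partial_ry|\leq r^{-5/3},\qquad|\nabla y|\leq Cr^{-1}\sqrt{1-y^2},\qquad|\nabla^2y|\leq Cr^{-2}.
$$
By the chain rule, $V$ satisfies \eqref{eq:V} and $r\partial_rV=O(r^{-1/3})$, and
$$
q|\nabla_SV|=\sqrt2\,(1+\eps)\,\frac{\rho\sin\vartheta}{\sqrt{1-\rho^2+\rho^2\sin^2\vartheta}} .
$$
We claim that $\cL f<0$ for large $r$.

If $\sin\vartheta\geq r^{-3/10}$, then the last fraction is $1+o(1)$. The last term of \eqref{eq:Lshear} is then $-r^{(1+\eps)^2+o(1)}$, while the other two are $O(r)$.

Now let $\sin\vartheta<r^{-3/10}$. By \eqref{eq:sin}, the first term of \eqref{eq:Lshear} is $O(r^{2/5})=o(L)$. Also, $\omega_1\omega_2=\frac12+o(1)$ and $|X|=1+o(1)$. At points where $q|\nabla_SV|\geq1+\eps$, the last term of \eqref{eq:Lshear} is at most $-r^{(1+\eps)^2/2+o(1)}$, while the other two are $O(L)$. At the remaining points,
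$$
\omega_1\omega_2V+X\cdot\nabla_SV\geq\frac{(1+\eps)^2-(1+\eps)}{q}+o(1),
$$
so $\cL f/f\leq-cL$ for large $r$. This proves the claim, and Theorem \ref{th:comp} gives $f\leq CF$.

The function $\arccos y$ converges uniformly to the distance from $\omega$ to $\omega_0$. Letting $\eps\to0$, we obtain the lower bound in \eqref{eq:goal} on the hemisphere $\omega\cdot\omega_0\geq0$. The same argument with $-\omega_0$ in place of $\omega_0$ covers the other hemisphere.
\end{proof}

We close with the exact form of \eqref{eq:BGP}.

\begin{corollary}
Let $F$ be a solution, let $p=1$ for \eqref{C} and \eqref{S}, and let $p=3/2$ for \eqref{H}. Then $\int F(v)e^{b|v|^p}dv$ is finite if and only if
$$
b<\frac1\kappa\ \text{ for \eqref{C}},\qquad b<\frac{2}{3\sqrt\kappa}\ \text{ for \eqref{H}},\qquad b\leq\frac2\kappa\ \text{ for \eqref{S}}.
$$
\end{corollary}

\begin{proof}
Integrate the asymptotics of Theorems \ref{th:main} and \ref{th:shear} in polar coordinates. At the critical value of $b$ the integral diverges for \eqref{C} and \eqref{H}, because $\chi+d>0$. It converges for \eqref{S}, because of the term of order $\sqrt{r\log r}$.
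\end{proof}

\end{document}
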